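\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\numberwithin{equation}{section}

\usepackage{amsmath,amssymb}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\nsupp}{nsupp}

\begin{document}

\title[A short proof of a $p$-integrality criterion]{A short proof of the $p$-integrality criterion\\ for $A$-hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v$ be a vector of $p$-integral rational numbers in $[-1,0]$. Adolphson and Sperber proved that the normalized $A$-hypergeometric series with exponent $v$ is $p$-integral if $v$ has least weight among all such vectors with the same parameter, and is $p$-adically unbounded otherwise. We derive their theorem from one short lemma, obtained by reducing the individual factors of a coefficient modulo a power of $p$. We also give a direct proof of their step function criterion for classical series and establish its converse.
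\end{abstract}
\maketitle

\section{Introduction}

Criteria for a hypergeometric series in one variable to be $p$-integral go back to Dwork \cite{D1,D2} and Christol \cite{C}. Franc, Gannon and Mason \cite{FGM} studied $p$-adic unboundedness by counting carries. For $A$-hypergeometric series with exponents in $[-1,0]$, a theorem of Adolphson and Sperber \cite[Theorem~1.5]{AS2} settles both questions. The only proof of it known to us appeared in \cite{AS1} and is repeated in \cite[Section~2]{AS2}. (The later articles \cite{AS3,AS4} use the Dwork--Frobenius operator to obtain sufficient conditions for the integrality of families of series.) The purpose of this note is to give a simpler proof. We keep the notation of \cite{AS2}, and our references to that article follow the numbering of its arXiv version.

Fix $A=\{{\bf a}_1,\dots,{\bf a}_N\}\subseteq{\mathbb Z}^n$, write $Av=\sum_i v_i{\bf a}_i$, and put $L=\{l\in{\mathbb Z}^N\mid Al={\bf 0}\}$. For $v\in{\mathbb Q}^N$, denote by $\nsupp(v)$ the set of indices $i$ with $v_i\in{\mathbb Z}_{<0}$, and by $L_v$ the set of $l\in L$ with $\nsupp(v+l)=\nsupp(v)$. Set $[v]_l=\prod_i[v_i]_{l_i}$, where $[x]_0=1$ and
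\[ [x]_k=\frac{1}{(x+1)(x+2)\cdots(x+k)},\qquad [x]_{-k}=x(x-1)\cdots(x-k+1) \]
for $k>0$. Fix a prime $p$ and a uniformizer $\pi$ of ${\mathbb Q}_p(\zeta_p)$, so that $\ord_p\pi=1/(p-1)$. The series to be studied is
\begin{equation}\label{series}
\Phi_{v,\pi}(\lambda)=\sum_{l\in L_v}c_l\lambda^{v+l},\qquad c_l=[v]_l\,\pi^{l_1+\cdots+l_N}.
\end{equation}
The powers of $\pi$ are Dwork's normalization. Without them, \eqref{series} is the series attached in \cite[Section~3.4]{SST} to the exponent $v$ and the $A$-hypergeometric system with parameter $Av$.

Write ${\mathbb N}=\{0,1,2,\dots\}$. For an element or a vector $s$ of elements of ${\mathbb N}$, let $\wt_p(s)$ be the sum of all its base $p$ digits. Put
\[ R_p=\big({\mathbb Q}\cap{\mathbb Z}_p\cap[-1,0]\big)^N,\qquad R_p(\beta)=\{r\in R_p\mid Ar=\beta\}. \]
Call a positive integer $b$ a {\it period\/} of $r\in R_p$ if $(1-p^b)r\in{\mathbb Z}^N$. Periods exist because the denominators of $r$ are prime to $p$, and every positive multiple of a period is a period. The {\it weight\/} of $r$ is
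\begin{equation}\label{weight}
w_p(r)=\frac1b\,\wt_p\big((1-p^b)r\big),
\end{equation}
where $b$ is any period. The choice does not matter, since passing from $b$ to $kb$ repeats each block of $b$ digits $k$ times. Finally, $w_p(R_p(\beta))$ denotes the infimum of $w_p$ on $R_p(\beta)$.

\begin{theorem}[Adolphson--Sperber]\label{main}
Let $v\in R_p(\beta)$.

{\bf (a)} If $w_p(v)=w_p(R_p(\beta))$, then $\ord_p c_l\geq0$ for all $l\in L_v$.

{\bf (b)} If $w_p(v)>w_p(R_p(\beta))$, then $\inf_{l\in L_v}\ord_p c_l=-\infty$.

\noindent In particular, $\Phi_{v,\pi}(\lambda)$ is $p$-integral exactly when $w_p(v)=w_p(R_p(\beta))$.
\end{theorem}

As in \cite{AS2}, the prime $p$ and the set $A$ are arbitrary, and no minimality condition is placed on $\nsupp(v)$.

We take from Adolphson and Sperber the substitution $r=v+(1-p^b)^{-1}l$ and the plan of reading off the theorem from formula \eqref{key} below, which for large $b$ is \cite[Corollary~2.8]{AS2}. To carry out this plan they use three separate arguments. A congruence for falling factorials, proved by expanding a product, extends Legendre's formula to ${\mathbb Z}_p$ \cite[Lemma~2.3 and Corollary~2.4]{AS2}. A case analysis of the tails of $p$-adic expansions leads from $L_v$ to $R_p(\beta)$ \cite[Proposition~2.5]{AS2}. An examination of the coordinates $v_i=0,-1$ leads back \cite[Lemma~2.10]{AS2}.

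We replace all three by one equivalence: $r$ lies in $R_p$ if and only if $p^b$ divides none of the factors that make up $[v]_l$. Its two directions give the two passages between $L_v$ and $R_p(\beta)$. The same condition ensures that reduction modulo $p^b$ preserves the ordinal of every factor, so Legendre's formula is needed only for ordinary factorials, and no infinite expansions occur.

The proof is in Section~2. In Section~3, which is independent of it, we treat the application to classical series \cite[Theorem~5.6]{AS2} by looking again at individual factors. This also answers the question raised after \cite[Corollary~5.7]{AS2}.

\section{Proof of Theorem \ref{main}}

Divisibility and congruences are understood in ${\mathbb Z}_p$. The only result we quote is Legendre's formula $\ord_p m!=(m-\wt_p(m))/(p-1)$, in the form
\begin{equation}\label{legendre}
\ord_p\frac{\pi^m}{m!}=\frac{\wt_p(m)}{p-1}\qquad(m\in{\mathbb N}).
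\end{equation}

For any $l\in{\mathbb Z}^N$, the {\it factors\/} of $[v]_l$ are the numbers written in the numerator or denominator of its definition. Those coming from the $i$-th coordinate are the $y\in v_i+{\mathbb Z}$ with
\begin{equation}\label{factors}
\min(v_i,v_i+l_i)<y\leq\max(v_i,v_i+l_i).
\end{equation}
Zero is among them precisely when one of $v_i$, $v_i+l_i$ is a negative integer and the other is not. Hence
\begin{equation}\label{support}
L_v=\{l\in L\mid\text{no factor of $[v]_l$ is zero}\}.
\end{equation}

\begin{lemma}\label{lem}
Let $b$ be a period of $v\in R_p$, let $l\in{\mathbb Z}^N$, and put $r=v+(1-p^b)^{-1}l$. Then $r\in R_p$ if and only if no factor of $[v]_l$ is divisible by $p^b$. In that case
\begin{equation}\label{key}
\ord_p c_l=\frac{b}{p-1}\big(w_p(r)-w_p(v)\big).
\end{equation}
\end{lemma}

\begin{proof}
Consider the integer vectors $s=(1-p^b)v$ and $t=(1-p^b)r=s+l$. We have $0\leq s_i<p^b$ for all $i$, and $r\in R_p$ means that $0\leq t_i<p^b$ for all $i$. By \eqref{factors}, the factors of $[s_i]_{l_i}$ include $0$ if $t_i<0$, include $p^b$ if $t_i\geq p^b$, and otherwise lie strictly between $0$ and $p^b$. Since $v\equiv s\pmod{p^b}$, corresponding factors of $[v]_l$ and $[s]_l$ are congruent modulo $p^b$. This proves the equivalence.

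Two numbers in the same nonzero class modulo $p^b$ have the same ordinal. So when $r\in R_p$, the ordinal of $[v]_l$ is that of $[s]_l=\prod_i s_i!/t_i!$, and \eqref{legendre} gives
\[ \ord_p c_l=\ord_p\prod_{i=1}^N\frac{\pi^{t_i}/t_i!}{\pi^{s_i}/s_i!}=\frac{\wt_p(t)-\wt_p(s)}{p-1}. \]
By \eqref{weight}, this is \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Let $l\in L_v$. The finitely many factors of $[v]_l$ are nonzero by \eqref{support}, so $v$ has a period $b$ such that $p^b$ divides none of them. The vector $r$ of Lemma~\ref{lem} then lies in $R_p$, and $Ar=Av=\beta$. Thus $w_p(r)\geq w_p(v)$, and $\ord_p c_l\geq0$ by \eqref{key}.

(b) Fix $r\in R_p(\beta)$ with $w_p(r)<w_p(v)$. For a common period $b$ of $v$ and $r$, put $l=(1-p^b)(r-v)\in L$. By Lemma~\ref{lem}, no factor of $[v]_l$ is divisible by $p^b$. In particular none is zero, so $l\in L_v$. As $b\to\infty$ through the common periods, \eqref{key} shows that $\ord_p c_l\to-\infty$.
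\end{proof}

\section{Classical hypergeometric series}

Let $C_1,\dots,C_J$ and $D_1,\dots,D_K$ be linear forms on ${\mathbb R}^d$ with coefficients in ${\mathbb N}$ such that $\sum_jC_j=\sum_kD_k$. Fix a positive integer $M$, put $S=\{1/M,2/M,\dots,1\}$, and choose $\theta_1,\dots,\theta_J,\sigma_1,\dots,\sigma_K\in S$. With $(\theta)_e=\theta(\theta+1)\cdots(\theta+e-1)$, form the series
\begin{equation}\label{classical}
F(z)=\sum_{m\in{\mathbb N}^d}E(m)z^m,\qquad E(m)=\frac{\prod_{j}(\theta_j)_{C_j(m)}}{\prod_{k}(\sigma_k)_{D_k(m)}}.
\end{equation}

For $\theta\in S$ and a positive integer $h$ prime to $M$, let $\psi_h(\theta)$ be the unique element of $S$ with $h\psi_h(\theta)-\theta\in{\mathbb Z}$. The map $\psi_h$ depends only on $h$ modulo $M$, and its $\mu$-th iterate is $\psi_{h^\mu}$. For $x\in{\mathbb R}^d$ put
\[ \xi_h(x)=\sum_{j=1}^J\big\lfloor1-\psi_h(\theta_j)+C_j(x)\big\rfloor-\sum_{k=1}^K\big\lfloor1-\psi_h(\sigma_k)+D_k(x)\big\rfloor. \]
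This function is ${\mathbb Z}^d$-periodic because $\sum_jC_j=\sum_kD_k$. It vanishes whenever all the $C_j(x)$ and $D_k(x)$ lie in $[0,1/M)$.

\begin{theorem}\label{step}
Let $h$ and $a$ be positive integers with $h^a\equiv1\pmod M$. The following are equivalent.

{\bf (a)} The functions $\xi_{h^\mu}$, $0\leq\mu<a$, are nonnegative on $[0,1)^d$.

{\bf (b)} The series $F$ is $p$-integral for every prime $p\equiv h\pmod M$.
\end{theorem}

That (a) implies (b) is \cite[Theorem~5.6]{AS2}. It is deduced there from Theorem~\ref{main}, a polyhedral lower bound for $w_p(R_p(\beta))$, and a study of the lattice points in a cone. The reverse implication, applied to each class $h$, gives the converse of \cite[Corollary~5.7]{AS2}.

The method below is the one Landau \cite{L} used for ratios of factorials. The formula for $\ord_p(\theta)_e$ on which it rests is due to Christol \cite{C}, in the form given by Delaygue, Rivoal and Roques \cite{DRR}; see also \cite[(1.3)]{ABDJ}. We include its derivation.

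\begin{proof}
Let $p\equiv h\pmod M$ be prime, let $q=p^\mu$, and let $\theta\in S$. The factors of $(\theta)_e$ are the elements of $\theta+{\mathbb Z}$ in $(0,e]$. The elements of $\theta+{\mathbb Z}$ divisible by $q$ form the set $q(\psi_q(\theta)+{\mathbb Z})$, so exactly $\lfloor1-\psi_q(\theta)+e/q\rfloor$ of these factors are divisible by $q$. Summing over $\mu\geq1$ gives $\ord_p(\theta)_e$, and therefore
\begin{equation}\label{landau}
\ord_pE(m)=\sum_{\mu\geq1}\xi_{h^\mu}(m/p^\mu).
\end{equation}
Since $\xi_{h^\mu}$ is ${\mathbb Z}^d$-periodic and depends only on $\mu$ modulo $a$, (a) implies (b).

If (a) fails, then $\xi_{h^\nu}(x)<0$ for some $x\in[0,1)^d$ and some $\nu$ with $1\leq\nu\leq a$. Define $y\in[0,1]^d$ by $y_i=\lceil px_i\rceil/p$, and take $m=p^\nu y\in{\mathbb N}^d$ in \eqref{landau}. The terms with $\mu<\nu$ vanish, because then $m/p^\mu\in{\mathbb Z}^d$. For large $p$ all terms with $\mu>\nu$ vanish too, because then $m/p^\mu\in[0,1/p]^d$. The remaining term is $\xi_{h^\nu}(y)$. It equals $\xi_{h^\nu}(x)$ for large $p$, since $0\leq y_i-x_i<1/p$, the forms have nonnegative coefficients, and the floor function is continuous from the right. Thus $\ord_pE(m)<0$ for every sufficiently large prime $p\equiv h\pmod M$. Such primes exist by Dirichlet's theorem, so (b) fails.
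\end{proof}

\end{document}
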